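\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{TheoremIntro}{Theorem}
\newtheorem*{Convention}{Notational convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Td}{Td}

\begin{document}

\title[Ideal triangles of constant area]{Cartan--Hadamard surfaces whose ideal triangles have constant area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete, simply connected surface of non-positive curvature has constant curvature if it contains an ideal triangle and all of its ideal triangles have the same finite area. This removes the compactness assumption from a theorem of Barge and Ghys and answers a question recorded by Colbois, Vernicos and Verovic. No group action, curvature pinching or decay condition is assumed.
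\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Every ideal triangle of the hyperbolic plane has area $\pi$. Barge and Ghys \cite{BG88} proved a converse: if all ideal triangles in the universal cover of a closed negatively curved surface have the same area, then the curvature is constant. They obtain this from their work on bounded cohomology, which uses the results of Guillemin and Kazhdan \cite{GK80} on integrals over closed geodesics.

Colbois, Vernicos and Verovic \cite{CVV04} proved that the same property singles out the hyperbolic plane among the plane Hilbert geometries. In their introduction they point out that no analogue of the Barge--Ghys theorem is known for Cartan--Hadamard surfaces, that is, for complete, simply connected Riemannian surfaces with Gaussian curvature $K\le0$. We prove this analogue.

An \emph{ideal triangle} in such a surface is the region bounded by three complete geodesics that pairwise join three distinct points at infinity.

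\begin{TheoremIntro}\label{thm1}
Let $(M,g)$ be a smooth Cartan--Hadamard surface. Suppose that $M$ contains an ideal triangle and that all ideal triangles in $M$ have the same area $a<\infty$. Then $K\equiv-\pi/a$.
\end{TheoremIntro}

The existence of one ideal triangle has to be assumed, as the Euclidean plane shows. The curvature is allowed a priori to vanish on open sets and to be unbounded from below.

The proof leads to a differential equation on the unit tangent bundle $SM$. Let $X$ be the geodesic vector field, and let $m$ be the Liouville measure, normalized so that it projects to the area measure $dA$. The volume entropy of $M$ is
\[
 h=\inf\Big\{\beta>0:\int_M e^{-\beta d(o,x)}\,dA(x)<\infty\Big\}\in[0,\infty],
\]
where $o\in M$ is any point. Our second theorem is a Liouville theorem for this equation.

\begin{TheoremIntro}\label{thm2}
Let $(M,g)$ be a smooth Cartan--Hadamard surface. Suppose that there is a positive Radon measure $\nu$ on $SM$ which projects to $dA$ and satisfies
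\begin{equation}\label{eq:nu}
 X^2\nu+K\nu=-m
\end{equation}
in the sense of distributions. If $h\le1$, then $K\equiv-1$.
\end{TheoremIntro}

The bound on $h$ is sharp. On the plane of constant curvature $-h^2<-1$, let $\sigma$ be the lift of $dA$ by the gradient of a Busemann function. This vector field has divergence $h$, so $X^2\sigma=h^2\sigma$. Hence $\nu=h^{-2}m+(1-h^{-2})\sigma$ solves \eqref{eq:nu}.

To deduce Theorem \ref{thm1} from Theorem \ref{thm2} we must therefore construct $\nu$ and, separately, prove that $h\le1$ when $a=\pi$. The measure $\nu$ comes from the additivity that Gauss used in his proof of the area formula for hyperbolic triangles, see \cite[Chapter 16]{Cox69}. It is closely related to the angular measures of Busemann \cite{Bus49}. For the entropy bound we show that an ideal vertex can always be moved slightly so that little area is left far out in its cusp.

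Energy estimates for transport equations on Cartan--Hadamard manifolds were developed by Lehtonen \cite{Leh16} and by Lehtonen, Railo and Salo \cite{LRS18}. They integrate along geodesic rays, apply the Pestov identity on large balls, and use the decay of the data to dispose of the boundary terms. We also use ray integrals and an energy estimate on large balls, but we have no decay. We replace the quadratic identity by a logarithmic one, in the spirit of Hopf's averaging of the Riccati equation \cite{Hop48}. In this form the terms produced by an exponential weight can be absorbed.

Section 2 collects facts about triangles and sectors. The measure $\nu$ is constructed in Section 3. Section 4 contains the estimates for cusps and a bound for the area of balls. In Section 5 we derive the energy estimate and prove both theorems.

\begin{Convention}
We write $k=-K\ge0$. The open ball with center $x$ and radius $t$ is $B(x,t)$. Locally integrable functions on $SM$ are identified with distributions by means of $m$.
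\end{Convention}

\section{The setting and preliminaries}

Throughout, $M$ is an oriented smooth Cartan--Hadamard surface. We refer to \cite{Bal95} for the basic theory. Adding the circle at infinity $\partial M$ gives a closed disc $\overline M$. For $v\in SM$ we denote by $\gamma_v$ the geodesic with initial vector $v$ and by $v^+\in\partial M$ its forward endpoint. The map $v\mapsto v^+$ is continuous and restricts to an orientation preserving homeomorphism $S_xM\to\partial M$ for each $x$. When $x$ is fixed we identify these two circles.

After rescaling the metric, the hypothesis of Theorem \ref{thm1} becomes
\begin{equation}\tag{H}\label{H}
 \text{$M$ contains an ideal triangle, and every ideal triangle has area $\pi$.}
\end{equation}

Fix $x\in M$. In polar coordinates at $x$ the metric is $dr^2+J(r,\theta)^2d\theta^2$, where $J_{rr}=kJ$, $J(0,\theta)=0$ and $J_r(0,\theta)=1$. For a Borel set $U\subset S_xM$ of angular measure $|U|$, let $\Sigma_U(t)$ be the sector $\{r\le t,\ \theta\in U\}$, and put
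\[
 L_U(t)=\int_UJ(t,\theta)\,d\theta,\qquad A_U(t)=\Area\Sigma_U(t)=\int_0^tL_U(r)\,dr.
\]
The function $L_U$ is convex and non-decreasing, and
\begin{equation}\label{eq:sector}
 L_U'(t)=|U|+\int_{\Sigma_U(t)}k\,dA,\qquad |U|\,t\le L_U(t)\le tL_U'(t).
\end{equation}

\begin{Lemma}\label{lem:visible}
Assume \eqref{H}. Then any two distinct points of $\partial M$ are joined by a unique geodesic.
\end{Lemma}

\begin{proof}
Two different geodesics with the same endpoints bound a flat strip, which has infinite area. If one of them were a side of an ideal triangle, then exchanging it for the other would add or remove this strip, contrary to \eqref{H}. So a side of an ideal triangle is the only geodesic with its endpoints. It remains to show that every triple of distinct points at infinity spans an ideal triangle.

We use three facts about the Tits distance $\Td$ on $\partial M$, see \cite[Section II.4]{Bal95}. It is lower semicontinuous. Points at Tits distance greater than $\pi$ are joined by a geodesic. The endpoints of a geodesic that does not bound a flat half-plane are at Tits distance greater than $\pi$.

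Let $\xi,\eta,\zeta_0$ span an ideal triangle, and let $I$ be the component of $\partial M\setminus\{\xi,\eta\}$ containing $\zeta_0$. By these facts, the set of $\zeta\in I$ for which $\xi,\eta,\zeta$ span an ideal triangle is open. We show that it is closed in $I$. Let $\zeta_n$ belong to it, with $\zeta_n\to\zeta\in I$, and fix $x$ on the geodesic $\xi\eta$. Let $d_n$ be the distance from $x$ to the side $\xi\zeta_n$, and let $\theta_n$ be the angle at $x$ between $\xi$ and $\zeta_n$. The triangle contains a sector of radius $d_n$ and angle $\theta_n$, so $\theta_nd_n^2/2\le\pi$ by \eqref{eq:sector}. Thus $d_n$ is bounded, and a subsequence of these sides converges to a geodesic from $\xi$ to $\zeta$. The same applies to $\eta$.

Hence any vertex of an ideal triangle can be moved freely between the other two. Finitely many such moves lead to any given triple.
\end{proof}

Assume \eqref{H}. Any three points $p,q,z\in\overline M$ now span a convex triangle $\Delta(p,q,z)\subset M$. It has area zero if the points lie on one geodesic or two of them coincide. When a finite vertex moves to infinity along the extension of a side, the triangles increase and exhaust the interior of the limiting triangle. It follows from \eqref{H} and the Gauss--Bonnet formula that every triangle $\Delta$ of positive area satisfies
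\begin{equation}\label{eq:GB}
 \Area\Delta\le\pi,\qquad \int_\Delta k\,dA+(\text{sum of the angles at finite vertices})\le\pi.
\end{equation}

Let $\A(p,q,z)$ be the area of $\Delta(p,q,z)$, with the sign given by the orientation. It is the integral over $M$ of the winding number of the boundary curve in the disc $\overline M$. Winding numbers are additive, so
\begin{equation}\label{eq:cocycle}
 \A(p_1,p_2,p_3)-\A(p_0,p_2,p_3)+\A(p_0,p_1,p_3)-\A(p_0,p_1,p_2)=0
\end{equation}
for all $p_0,\dots,p_3\in\overline M$.

Finally, let $V$ be the generator of the rotations of the fibers of $SM$, and let $H=[V,X]$. The vector fields $X,H,V$ preserve $m$, and $[X,H]=KV$. If a one-form $\lambda$ is regarded as a function on $SM$, then
\begin{equation}\label{eq:curl}
 d\lambda=(XV\lambda-H\lambda)\,dA.
\end{equation}
See \cite{PSU23}, where $X_\perp=-H$.

\section{The transport equation}

Fix $o\in M$. The Poincar\'e lemma in normal coordinates at $o$ gives a smooth one-form $\lambda$ with $d\lambda=dA$ which vanishes along the geodesics through $o$. By Stokes' theorem its integral over the segment from $x$ to $y$ is $\A(o,x,y)$. Thus, under \eqref{H},
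\begin{equation}\label{eq:ray}
 \A(o,x,v^+)=\lim_{T\to\infty}\int_0^T\lambda(\dot\gamma_v(t))\,dt,\qquad v\in S_xM.
\end{equation}
This is a bounded Borel solution of the transport equation $Xu=-\lambda$. The hypothesis \eqref{H} allows us to make it monotone on every fiber by adding a function of $v^+$.

\begin{Lemma}\label{lem:nu}
Assume \eqref{H}. Then there is a positive Radon measure $\nu$ on $SM$ which projects to $dA$ and satisfies \eqref{eq:nu}.
\end{Lemma}

\begin{proof}
Fix $\xi_0\in\partial M$ and parametrize $\partial M$ by $[0,2\pi)$, in the positive direction and starting at $\xi_0$. For $x\in M$ put
\[
 N_x(\xi_0)=0,\qquad N_x(\xi)=\pi-\A(x,\xi_0,\xi)\in[0,2\pi]\quad\text{for }\xi\ne\xi_0.
\]
If $\xi_0<\xi<\eta$, then $\A(\xi_0,\xi,\eta)=\pi$. By \eqref{eq:cocycle} and \eqref{eq:GB},
\[
 N_x(\eta)-N_x(\xi)=\pi-\A(x,\xi,\eta)\ge0.
\]
Hence the rule $N_x(\xi+2\pi)=N_x(\xi)+2\pi$ extends $N_x$ to a non-decreasing function on the universal cover $\R$ of $\partial M$.

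Lift the map $v\mapsto v^+$ to the universal cover $M\times\R$ of $SM$. There we define
\[
 u(x,v)=\A(o,x,v^+)+N_o(v^+)=\A(o,x,\xi_0)+N_x(v^+),
\]
where the two expressions agree by \eqref{eq:cocycle}. The first expression and \eqref{eq:ray} show that $u$ is a locally bounded Borel function with $Xu=-\lambda$. The second shows that $u$ is non-decreasing on each fiber and increases by $2\pi$ in one turn. Therefore the distribution $\nu=Vu$ descends to a positive measure on $SM$ which projects to $dA$.

We have $XVu=VXu-Hu=-V\lambda-Hu$. Applying $X$ once more and using \eqref{eq:curl}, we obtain
\[
 X^2\nu=-XV\lambda-HXu-KVu=-(XV\lambda-H\lambda)-K\nu=-1-K\nu.\qedhere
\]
\end{proof}

We do not know in advance that $\nu$ is absolutely continuous. The next lemma will be enough.

\begin{Lemma}\label{lem:psi}
Let $\nu$ be a positive Radon measure satisfying \eqref{eq:nu}, and let $\nu=\Psi m+\sigma$ be its Lebesgue decomposition. Then $X^2\sigma=k\sigma$. After a change on a null set, $\Psi$ is smooth and positive along almost every orbit of the geodesic flow and satisfies
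\begin{equation}\label{eq:psi}
 X^2\Psi=k\Psi-1
\end{equation}
there. Moreover $1/\Psi\in L^\infty_{\rm loc}(SM)$.
\end{Lemma}

\begin{proof}
Let $r=d(o,\cdot)$. Since $X^2(r^2)\ge2$, every orbit meets the surface $G=\{X(r^2)=0\}$ exactly once, and does so transversally. Thus $SM=G\times\R$ with $X=\partial_t$, and $m$ is the product of a smooth measure on $G$ with $dt$.

Let $\Psi_0$ be the smooth solution of \eqref{eq:psi} with zero Cauchy data on $G$. Let $y_1,y_2$ solve $X^2y=ky$ with Cauchy data $(1,0)$ and $(0,1)$. The signed measure $\tau=\nu-\Psi_0m$ satisfies $X^2\tau=k\tau$. Hence $\tau=y_1\tau_1+y_2\tau_2$, where
\[
 \tau_1=(Xy_2)\tau-y_2X\tau,\qquad \tau_2=y_1X\tau-(Xy_1)\tau,\qquad X\tau_i=0.
\]
So $\tau_i=a_i\otimes dt$ for distributions $a_i$ on $G$. Testing against product functions and integrating by parts in $t$, we see that each $a_i$ has order zero and is thus a signed Radon measure. If $b_i$ is the density of its absolutely continuous part, then $\Psi=\Psi_0+b_1y_1+b_2y_2$. This proves \eqref{eq:psi} and the equation for $\sigma$.

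Along almost every orbit $\Psi\ge0$. Since $k\ge0$, the maximum principle gives $\Psi(v)\ge y_v(0)$, where $y_v$ solves $y''=k(\gamma_v(t))y-1$ with $y(\pm1)=0$. The number $y_v(0)$ is positive and depends continuously on $v$, which proves the remaining claims.
\end{proof}

\section{Decay of cusps and growth of balls}

In this section we assume \eqref{H}. We use polar coordinates at a point $x\in M$. None of the constants depends on $x$.

\begin{Lemma}\label{lem:cusp}
Let $p\in M$ and $\eta\in\partial M$ be such that $\Delta=\Delta(x,p,\eta)$ has positive area, and let $\rho=d(x,p)$. Put
\[
 U_t=\{\theta\in S_xM:\gamma_\theta(t)\in\Delta\},\qquad \ell(t)=L_{U_t}(t),\qquad \kappa(t)=\int_{\Delta\setminus B(x,t)}k\,dA.
\]
Then $\ell\le\pi\rho$ everywhere, and $\ell$ is non-increasing on $(\rho,\infty)$. For $t>\rho$ the set $U_t$ is an arc with endpoint $\eta$, and
\[
 \kappa(t)\le\frac{2\pi}{(t-\rho)^2}.
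\]
\end{Lemma}

\begin{proof}
Let $t>\rho$. The distance from $x$ is convex along the ray from $p$ to $\eta$. So it takes the value $t$ at exactly one point $p_t$ of the ray, and there the ray makes an angle $\psi<\pi/2$ with the outward radial direction. The set $U_t$ is the arc between the direction of $p_t$ and $\eta$. Differentiating $\ell$, and taking the motion of $p_t$ into account, we get
\[
 \ell'(t)=\int_{U_t}J_r(t,\theta)\,d\theta-\tan\psi.
\]

Up to a null set, $\Delta(x,p_t,\eta)$ is the disjoint union of $\Sigma_{U_t}(t)$ and $\Delta\setminus B(x,t)$. Its angles at $x$ and $p_t$ are $|U_t|$ and $\pi-\psi$. Hence \eqref{eq:sector} and \eqref{eq:GB} give
\[
 0\le\kappa(t)\le\psi-\int_{U_t}J_r(t,\theta)\,d\theta\le-\ell'(t).
\]
In particular $\ell$ is non-increasing on $(\rho,\infty)$. As $\kappa$ is non-increasing, we also get $\ell(s)\ge(t-s)\kappa(t)$ for $\rho<s<t$. Integrating in $s$ yields
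\[
 \tfrac12(t-\rho)^2\kappa(t)\le\int_0^\infty\ell(s)\,ds=\Area\Delta\le\pi.
\]

Finally, $\Sigma_{U_t}(t)\subset\Delta$ for every $t>0$ by convexity. So $\ell(t)\le\pi t$ by \eqref{eq:sector} and \eqref{eq:GB}. Together with the monotonicity this gives $\ell\le\pi\rho$.
\end{proof}

Although $\ell$ is integrable, these estimates give no uniform bound for the tail of its integral: a cusp could contain a long, thin, nearly flat piece. We now show that such pieces can be avoided by the choice of $\eta$.

\begin{Lemma}\label{lem:steer}
There is an absolute constant $C_0$ with the following property. Every proper closed arc $I\subset S_xM$ with $L_I'(1)\ge1/10$ contains a point $\eta$ such that
\[
 \Area\big(\Delta(x,p,\eta)\setminus B(x,T)\big)\le C_0T^{-1/2}
\]
for all $T>0$ and all $p\in M$ with $d(x,p)\le2$.
\end{Lemma}

\begin{proof}
Let $t_0$ be a sufficiently large absolute constant and let $I_0=I$. We construct nested closed arcs $I_n$ and radii $t_{n+1}\in[2t_n,3t_n]$ such that
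\begin{equation}\label{eq:ind1}
 L_{I_n}'(t_n)\ge t_n^{-3/2},
\end{equation}
and such that for $n\ge1$ every triangle $\Delta(x,p,\eta)$ of positive area with $\eta\in I_n$ and $d(x,p)\le2$ satisfies
\begin{equation}\label{eq:ind2}
 \ell(t_n)\le120\,t_n^{-3/2}.
\end{equation}
Condition \eqref{eq:ind1} holds for $n=0$. Suppose that it holds for $n$, and write $s=t_n$, $L=L_{I_n}$ and $A=A_{I_n}$.

\emph{Step 1: the sector grows exponentially.} By convexity,
\begin{equation}\label{eq:lowL}
 L(t)\ge(t-s)L'(s)\ge(t-s)s^{-3/2}\qquad\text{for }t\ge s.
\end{equation}
Hence $A(2s)\ge s^{1/2}/2\ge20$. For $t\ge2s+1$, divide the circular arc of radius $t$ over $I_n$ into at most $1+L(t)/2$ pieces of length at most $2$. Their chords do not meet $B(x,t-1)$. So the triangles spanned by $x$ and these chords cover $\Sigma_{I_n}(t-1)$, and \eqref{eq:GB} gives
\[
 A(t-1)\le\pi\big(1+L(t)/2\big).
\]
Since $L(t)\le A(t+1)-A(t-1)$ and $A(t-1)\ge20$, it follows that
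\[
 A(t+1)\ge(1+2/\pi)A(t-1)-2\ge\tfrac32A(t-1).
\]
By iteration,
\begin{equation}\label{eq:expA}
 A(3s)\ge(3/2)^{(s-3)/2}A(2s+1)\ge(3/2)^{(s-3)/2}L(2s).
\end{equation}

\emph{Step 2: the next radius.} There is $t\in[2s,3s]$ with
\begin{equation}\label{eq:goodt}
 L'(t)-L'(s)\ge L(t)/20.
\end{equation}
Indeed, on this interval $L'(s)\le L(t)/s\le L(t)/20$ by \eqref{eq:lowL}. If \eqref{eq:goodt} failed throughout, we would have $L'\le L/10$ there, and so
\[
 A(3s)\le3sL(3s)\le3se^{s/10}L(2s).
\]
This contradicts \eqref{eq:expA} for large $t_0$, because $\frac12\log\frac32>\frac1{10}$. We fix such a $t$ and put $t_{n+1}=t$.

\emph{Step 3: the next arc.} Consider the non-atomic measure
\[
 \mu(U)=L_U'(t)-L_U'(s)=\int_{\Sigma_U(t)\setminus B(x,s)}k\,dA
\]
on $S_xM$. By \eqref{eq:goodt} and \eqref{eq:lowL},
\[
 \mu(I_n)\ge L(t)/20\ge s^{-1/2}/20\ge3t^{-3/2}.
\]
Therefore $N=\lfloor\mu(I_n)t^{3/2}/3\rfloor$ satisfies $N\ge\mu(I_n)t^{3/2}/6\ge L(t)t^{3/2}/120$.

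Divide $I_n$ into $3N$ consecutive closed arcs of equal $\mu$-measure. Each has measure at least $t^{-3/2}$. Group them into $N$ consecutive triples. The union $U$ of one of these triples satisfies
\[
 L_U(t)\le L(t)/N\le120\,t^{-3/2}.
\]
Let $I_{n+1}$ be the middle arc of this triple. Then $L_{I_{n+1}}'(t)\ge\mu(I_{n+1})\ge t^{-3/2}$, which is \eqref{eq:ind1}.

Now let $\eta\in I_{n+1}$ and $d(x,p)\le2$, and use the notation of Lemma \ref{lem:cusp}. Since $\Sigma_{U_t}(t)\subset\Delta(x,p,\eta)$, we have
\[
 \mu(U_t)\le\kappa(s)\le\frac{2\pi}{(s-2)^2}<(3s)^{-3/2}\le t^{-3/2}.
\]
So $U_t$ contains neither of the two outer arcs of the triple. As it is an arc containing $\eta$, it lies in $U$. This proves \eqref{eq:ind2} and completes the induction.

Choose $\eta\in\bigcap_nI_n$. By \eqref{eq:ind2}, the monotonicity of $\ell$ and the bound $t_{n+1}\le3t_n$, we have $\ell(t)\le120(t/3)^{-3/2}$ for all $t\ge3t_0$. Integration over $[T,\infty)$ proves the claim for $T\ge3t_0$. For smaller $T$ it follows from \eqref{eq:GB}.
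\end{proof}

We need two consequences of this lemma.

\begin{Lemma}\label{lem:core}
For every $x\in M$ there is an ideal triangle $\Delta$ such that
\[
 \Area(\Delta\cap B(x,T))\ge\pi-6C_0T^{-1/2}\qquad\text{for all }T>0.
\]
\end{Lemma}

\begin{proof}
Take three equally spaced arcs of angle $1/10$ in $S_xM$, and choose points $\eta_1,\eta_2,\eta_3$ in them by Lemma \ref{lem:steer}. The three angles between these directions lie in $(\pi/2,\pi)$. So $\Delta=\Delta(\eta_1,\eta_2,\eta_3)$ is the union of the three triangles $\Delta(x,\eta_i,\eta_j)$.

Let $p_{ij}$ be the point of the side $\eta_i\eta_j$ closest to $x$. The triangle $\Delta(x,\eta_i,\eta_j)$ contains a sector of angle $\pi/2$ and radius $d(x,p_{ij})$, so $d(x,p_{ij})\le2$ by \eqref{eq:sector} and \eqref{eq:GB}. Thus $\Delta$ is the union of six triangles $\Delta(x,p_{ij},\eta_i)$ to which Lemma \ref{lem:steer} applies.
\end{proof}

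\begin{Lemma}\label{lem:growth}
There is a constant $C_1$ such that $\Area B(x,R)\le C_1e^{C_1R}$ for all $x\in M$ and $R>0$. In particular $h<\infty$.
\end{Lemma}

\begin{proof}
Choose $T$, and then $r_0\in(0,1)$, so that $6(\pi r_0T+C_0T^{-1/2})<\pi$. We claim that $L'_{S_xM}(r_0)\le24$ for every $x$.

If not, divide $S_xM$ into six consecutive arcs $I$ with $L_I'(r_0)\ge4$. Choose $\eta_1,\eta_2,\eta_3$ in alternate arcs by Lemma \ref{lem:steer}. Each geodesic $\eta_i\eta_j$ contains a point $p_{ij}$ with $d(x,p_{ij})\le r_0$. Otherwise $\Delta(x,\eta_i,\eta_j)$ would contain $\Sigma_I(r_0)$ for one of the six arcs $I$, and \eqref{eq:sector} and \eqref{eq:GB} would give $L_I'(r_0)\le\pi$.

By Lemmas \ref{lem:cusp} and \ref{lem:steer}, each of the six triangles $\Delta(x,p_{ij},\eta_i)$ has area at most $\pi r_0T+C_0T^{-1/2}$. By \eqref{eq:cocycle}, the sum of their areas is at least $\Area\Delta(\eta_1,\eta_2,\eta_3)=\pi$. This contradiction proves the claim.

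It follows that $\Area B(x,r_0)\le12r_0^2$ for all $x$, whereas $\Area B(x,r)\ge\pi r^2$ for all $r$. Take a maximal $r_0/4$-separated subset of $M$. A comparison of areas shows that each of its points has at most $250$ of its points within distance $3r_0/4$. Following geodesics from $x$ in steps of length at most $r_0/4$, we see that $B(x,R)$ is covered by at most $250^{4R/r_0+1}$ balls of radius $r_0$.
\end{proof}

\section{The energy estimate and proofs of the theorems}

In the next two lemmas $M$ is any Cartan--Hadamard surface, and $\nu=\Psi m+\sigma$ is a positive solution of \eqref{eq:nu} which projects to $dA$. We write $r=d(o,\cdot)$. For a parameter $\beta\ge1$ put
\[
 f=\log(\beta^2\Psi),\qquad F(s)=e^{-s}-1+s,\qquad E_\beta=(Xf)^2+F(f).
\]
The function $F$ is non-negative and vanishes only at $0$. By Lemma \ref{lem:psi} the function $f$ is locally integrable, and along almost every orbit it satisfies the Riccati equation
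\begin{equation}\label{eq:riccati}
 X^2f+(Xf)^2=k-\beta^2e^{-f}.
\end{equation}
Multiply this by a non-negative test function and integrate by parts along the orbits. Tonelli's theorem then shows that $Xf\in L^2_{\rm loc}(SM)$ and that \eqref{eq:riccati} also holds in the sense of distributions.

\begin{Lemma}\label{lem:energy}
Let $w\in C^2([0,\infty))$ be convex, non-increasing and compactly supported. Then
\[
 \int_{SM}\Big(w(r)\big[(Xf)^2+\beta^2(e^{-f}-1)\big]+w''(r)f\Big)\,dm\le2\pi(\beta^2-1)w(0).
\]
\end{Lemma}

\begin{proof}
The measure
\[
 \Theta=\beta^2\nu-(1+f)m=(e^f-1-f)m+\beta^2\sigma
\]
is positive. By \eqref{eq:nu} and \eqref{eq:riccati},
\begin{equation}\label{eq:theta}
 X^2\Theta=\beta^2k\nu+\big[(Xf)^2+\beta^2(e^{-f}-1)-k\big]m.
\end{equation}

The function $r_\varepsilon=(r^2+\varepsilon^2)^{1/2}$ is smooth and convex on $M$, with gradient of length at most one. Therefore
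\[
 X^2(w(r_\varepsilon))=w''(r_\varepsilon)(Xr_\varepsilon)^2+w'(r_\varepsilon)X^2r_\varepsilon\le w''(r_\varepsilon).
\]
We test \eqref{eq:theta} with $w(r_\varepsilon)$, use $\Theta\ge0$, and let $\varepsilon\to0$. Since both $\nu$ and $m$ project to $dA$, the result is
\begin{multline*}
 (\beta^2-1)\int_Mw(r)k\,dA+\int_{SM}w(r)\big[(Xf)^2+\beta^2(e^{-f}-1)\big]\,dm\\
 \le\int_{SM}w''(r)\,d\Theta=(\beta^2-1)\int_Mw''(r)\,dA-\int_{SM}w''(r)f\,dm.
\end{multline*}
Let $L(t)$ be the length of the circle of radius $t$ about $o$. Then $L(0)=0$ and $L'(0)=2\pi$. By \eqref{eq:sector} and two integrations by parts,
\[
 \int_Mw(r)k\,dA=\int_0^\infty wL''\,dt=\int_Mw''(r)\,dA-2\pi w(0).
\]
Inserting this above proves the lemma.
\end{proof}

Next we pass to weights without compact support. No growth bound for $f$ is needed.

\begin{Lemma}\label{lem:weighted}
Let $\varphi$ be a smooth function on $[0,\infty)$ whose derivative is non-negative and bounded. Suppose that $q_0=(\varphi')^2-\varphi''\ge\beta^2/2$ and that $e^{-\varphi(r)}$ is integrable on $M$. Then
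\[
 \int_{SM}e^{-\varphi(r)}E_\beta\,dm\le4\pi(\beta^2-1)e^{-\varphi(0)}+8\int_Me^{-\varphi(r)}\big(q_0(r)-\beta^2\big)^2\,dA.
\]
\end{Lemma}

\begin{proof}
For $R\ge1$ let $w(t)=e^{-\varphi(t)}(1-t/R)_+^4$. On $[0,R)$ we have $w''=qw$, where
\[
 q=q_0+\frac{8\varphi'}{R-t}+\frac{12}{(R-t)^2}\ge\frac{\beta^2}2.
\]
So Lemma \ref{lem:energy} applies, and its integrand is
\[
 w\big[(Xf)^2+\beta^2F(f)+(q-\beta^2)f\big].
\]

If $c>0$ and $b\ge-c$, then minimizing over $s$ gives
\[
 cF(s)+bs\ge b-(c+b)\log(1+b/c)\ge-b^2/c,
\]
with the convention $0\log0=0$. We use this with $c=\beta^2/2$ and $b=q-\beta^2$. As $\beta\ge1$, the integrand is at least $w[E_\beta/2-2(q-\beta^2)^2]$. Hence
\[
 \int_{SM}w(r)E_\beta\,dm\le4\pi(\beta^2-1)w(0)+4\int_Mw(r)\big(q(r)-\beta^2\big)^2\,dA.
\]
Moreover
\[
 w(q-\beta^2)^2\le2e^{-\varphi}(q_0-\beta^2)^2+CR^{-2}e^{-\varphi},
\]
where $C$ depends only on $\sup\varphi'$. The claim follows by monotone convergence as $R\to\infty$.
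\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\beta>1$. Since $h\le1$, Lemma \ref{lem:weighted} applies with $\varphi(t)=\beta t$ and gives
\[
 \int_{SM}e^{-\beta r}F\big(\log(\beta^2\Psi)\big)\,dm\le4\pi(\beta^2-1).
\]
Let $\beta\downarrow1$. By Fatou's lemma $F(\log\Psi)=0$, and so $\Psi=1$, almost everywhere. Now \eqref{eq:psi} shows that $k=1$ almost everywhere, and hence everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We rescale the metric so that \eqref{H} holds, and take the measure $\nu$ from Lemma \ref{lem:nu}. By Theorem \ref{thm2} it suffices to prove that $h\le1$. By Lemma \ref{lem:growth} we know that $h$ is finite. Suppose that $h>1$. We take $\beta=h$ and write $E=E_h$.

We first find large balls of small energy. More precisely, we show that for every $R>0$
\begin{equation}\label{eq:smallball}
 \inf_{x\in M}\int_{SB(x,R)}E\,dm=0,
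\end{equation}
where $SB(x,R)$ is the part of $SM$ over $B(x,R)$. Much as in Patterson's construction \cite{Pat76}, we perturb the critical exponential weight. For small $\varepsilon>0$ and large $\rho$ let
\[
 \varphi(t)=ht+\varepsilon\sqrt{1+(t-\rho)^2}-\varepsilon\sqrt{1+\rho^2},\qquad W=e^{-\varphi(r)}.
\]
Then $\varphi(0)=0$, $|\varphi'-h|\le\varepsilon$ and $|q_0-h^2|\le(2h+2)\varepsilon$. The function $W$ is integrable, because $\varphi(t)-(h+\varepsilon)t$ is bounded. As $\rho\to\infty$ we have $W\to e^{-(h-\varepsilon)r}$ pointwise, so $\int_MW\,dA\to\infty$ by Fatou's lemma. For $\rho$ large enough, Lemma \ref{lem:weighted} therefore gives
\[
 \int_{SM}WE\,dm\le9(2h+2)^2\varepsilon^2\int_MW\,dA.
\]
The function $\log W$ is $(h+1)$-Lipschitz. By Fubini's theorem and Lemma \ref{lem:growth},
\[
 \int_MW(x)\Big(\int_{SB(x,R)}E\,dm\Big)dA(x)\le C_1e^{(C_1+h+1)R}\int_{SM}WE\,dm.
\]
As $\varepsilon$ is arbitrarily small, the last two inequalities prove \eqref{eq:smallball}.

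We now test the Riccati equation on an ideal triangle lying mostly in such a ball. Choose $\delta\in(0,1)$ with $h^2(1-\delta)(\pi-\delta)>\pi$. Then choose $T>0$ and $s\in(0,1)$ with
\[
 6C_0T^{-1/2}+3(2Ts+\pi s^2)\le\delta.
\]
Let $x\in M$, and let $\Delta$ be the ideal triangle given by Lemma \ref{lem:core}. Define
\[
 \chi(z)=\min\big\{1,\ s^{-1}d(z,M\setminus\Delta),\ (T+1-d(x,z))_+\big\}.
\]
This function is $s^{-1}$-Lipschitz and vanishes outside $\Delta\cap B(x,T+1)$.

We claim that $\int_M\chi\,dA\ge\pi-\delta$. A point of $\Delta\cap B(x,T)$ at which $\chi<1$ lies within distance $s$ of a side of $\Delta$. The perpendicular from the point to this side stays in $\Delta$ by convexity. Its foot lies in a fixed segment of length at most $2T$, since the projection to a geodesic is $1$-Lipschitz. In Fermi coordinates $(t,y)$ along the side, the area element $j\,dt\,dy$ satisfies $j_{yy}=kj$, $j(t,0)=1$ and $j_y(t,0)=0$. Hence
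\[
 j(t,y)\le1+s\int_0^y(kj)(t,y')\,dy'\qquad\text{for }0\le y\le s.
\]
Since $\int_\Delta k\,dA\le\pi$, the points in question occupy an area of at most $2Ts+\pi s^2$ for each side. The claim now follows from Lemma \ref{lem:core}.

For every real $f$ we have $e^{-f}\ge1-\delta-F(f)/F(\delta)$, as one sees by treating $f\le\delta$ and $f>\delta$ separately. Multiply \eqref{eq:riccati} by $\chi$ and integrate. Using \eqref{eq:GB} and the Cauchy--Schwarz inequality, and writing $e(x)=\int_{SB(x,T+1)}E\,dm$, we obtain
\begin{align*}
 \pi\ge\int_M\chi k\,dA
 &\ge h^2\int_{SM}\chi e^{-f}\,dm-\int_{SM}(X\chi)(Xf)\,dm\\
 &\ge h^2(1-\delta)(\pi-\delta)-\frac{h^2e(x)}{F(\delta)}-\frac{\sqrt{\pi e(x)}}{s}.
\end{align*}
The numbers $\delta$, $T$ and $s$ do not depend on $x$, and $\inf_xe(x)=0$ by \eqref{eq:smallball}. Thus $\pi\ge h^2(1-\delta)(\pi-\delta)$, contrary to the choice of $\delta$.

We conclude that $h\le1$, and so $K\equiv-1$. Undoing the rescaling gives $K\equiv-\pi/a$.
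\end{proof}

\end{document}
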